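\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\ptn}{Ptn}
\DeclareMathOperator{\spn}{span}

\title{A Superfactorial Lower Bound for the Pythagorean Triple Numbers via Random Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Pythagorean triple number} $\ptn(k)$ is the least $N$ such that every
$k$-colouring of $\{1,\dots,N\}$ has a monochromatic solution of $a^2+b^2=c^2$.
Heule, Kullmann and Marek computed $\ptn(2)=7825$. How fast do these numbers grow?
We prove that $\ptn(k)>k^{1.08k}$ for all large $k$. So they overtake $k!$, and
with it the Ramsey numbers of the triangle. They also overtake every fixed power
of the Schur numbers. The main tool is a general colouring theorem: a system of
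triples $(a,b,a+b)$ on $N$ positive integers, with maximum degree $D$, needs only
$O(\log D+\sqrt{\log N})$ colours. Our results are lower bounds, and we do not
prove the conjecture that $\ptn(k)$ is always finite.
\end{abstract}

\section{Introduction}

A partition theorem in Ramsey theory comes with a numerical function, which tells
how many integers are needed before $k$ colours can no longer avoid a given
pattern. SAT solvers have determined the first values of several such functions.
Their growth in $k$ is out of reach of computation, and it limits how far
computation can go.

The oldest example comes from Schur's Theorem~\cite{Schur}. Let $S(k)$ be the
largest $n$ such that $\{1,\dots,n\}$ has a $k$-colouring without a monochromatic
solution of $a+b=c$, where $a=b$ is allowed. Schur showed
\begin{equation}\label{eq:schur}
 (3^k-1)/2\;\le\; S(k)\;<\;e\,k!\,.
\end{equation}
The largest known value is $S(5)=160$~\cite{Heule5}. The argument behind the upper
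bound also gives $R_k(3)\le e\,k!+1$ for the $k$-colour Ramsey number of the
triangle. For Ramsey numbers, $\log R_k(3)$ is now known to have order $k\log k$
(see~\cite{Ramsey}), but lower bounds for graphs do not automatically give
colourings of integers. This paper has two aims:
\begin{enumerate}
\item We show that the Pythagorean analogue of $S(k)$ grows faster than all these
functions.
\item We give a method for colouring sparse systems of Schur triples, at a cost
that is logarithmic in the degree.
\end{enumerate}

A \emph{Pythagorean triple} is a solution of $a^2+b^2=c^2$ in positive integers.
Let $\ptn(k)$ be the least $N$ for which every $k$-colouring of $\{1,\dots,N\}$
has a monochromatic Pythagorean triple, and put $\ptn(k)=\infty$ if there is no
such $N$. After lower bounds by Cooper and Poirel~\cite{CP}, Myers~\cite{Myers}
and Cooper and Overstreet~\cite{CO}, the value $\ptn(2)=7825$ was found by Heule,
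Kullmann and Marek~\cite{HKM}. For growing $k$, the published constructions that
we know of give exponential bounds. For instance, the even leg of a primitive
triple is divisible by $4$. Colouring $n$ by the largest power of $4$ dividing it
therefore gives $\ptn(k)\ge 4^k$.

\begin{theorem}\label{thm:main}
For all sufficiently large $k$ we have $\ptn(k)>k^{1.08k}$. Moreover, for every
constant $A$ we have $\ptn(k)>S(k)^A$ for all sufficiently large $k$.
\end{theorem}

In particular, $O(\log N/\log\log N)$ colours suffice to avoid monochromatic
Pythagorean triples in $\{1,\dots,N\}$. Both assertions follow from a transfer
result, Theorem~\ref{thm:transfer}, which raises any exponential lower bound for
the Schur numbers to the power $(1-o(1))\log_3 k$.

The central question about these numbers goes back to Erd\H{o}s and Graham, and is
stated in~\cite{HKM} as follows.

\begin{conjecture}\label{con:finite}
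$\ptn(k)$ is finite for every $k$.
\end{conjecture}

Theorem~\ref{thm:main} does not settle it. Work towards it includes the
five-variable theorem of Chow, Lindqvist and Prendiville~\cite{CLP}, the theorem
on Pythagorean pairs of Frantzikinakis, Klurman and Moreira~\cite{FKM}, results
for colourings given by multiplicative functions~\cite{FM,AM}, and Leng's analytic
proof for two colours~\cite{Leng}.

Our proof starts from the observation that the squares of a Pythagorean triple
form a Schur triple. So for any real $\theta$, the numbers $n$ with $\theta n^2$
in a sum-free subset of $\RR/\ZZ$ may share a colour. Sets of this kind appear as
counterexamples to the density version of Conjecture~\ref{con:finite}
in~\cite{FKM,FM}, and choosing $\theta$ at random is an idea of
Erd\H{o}s~\cite{Erdos}. Covering all of $\{1,\dots,N\}$ in this way takes of the
order of $\log N$ random colours. We stop much earlier, as soon as the uncoloured
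numbers fall apart into small connected pieces. Each piece is then finished with
its own values of $\theta$, and all pieces share one small palette.

This two-stage pattern is the ``shattering'' method of Beck~\cite{Beck}. There,
distant vertices receive independent random choices, while here all vertices depend
on the same few real numbers. We deal with this by measuring a piece by its
additive rank. Integers without small linear relations behave almost
independently, and a piece of small rank is small. This dichotomy is familiar from
the use of dissociated sets and Riesz products in additive
combinatorics~\cite{Chang,TV}.

\section{Preliminaries}

\paragraph{\bf Schur systems.}
A subset of an abelian group is \emph{sum-free} if it contains no $a,b,c$ with
$a+b=c$, where $a=b$ is allowed. A \emph{Schur system} $H$ consists of a finite
nonempty set $V$ of positive integers, its \emph{vertices}, together with some of
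the triples $(a,b,a+b)$ with entries in $V$. Two distinct vertices are
\emph{neighbours} if they occur in a common triple of $H$. The \emph{degree} of a
vertex is its number of neighbours. A colouring of $V$ is \emph{proper} if no
triple of $H$ is monochromatic, and $\chi(H)$ is the least number of colours in a
proper colouring.

\paragraph{\bf The circle.}
We write $\TT=\RR/\ZZ$, and $\|\varphi\|$ for the distance from $\varphi$ to the
nearest integer. If $C\subseteq\TT$ is sum-free and $\theta\in\TT$, then
$\{a\in\ZZ:\theta a\in C\}$ is sum-free. If $a$ is a nonzero integer and $\theta$
is uniformly distributed in $\TT$, then so is $\theta a$. Logarithms without a
subscript are natural.

\paragraph{\bf Divisors.}
Let $\tau(n)$ be the number of positive divisors of $n$, and put
$\Delta(N)=\max_{n\le N}\tau(n^2)$. The following variant of Wigert's bound is
classical.

\begin{lemma}\label{lem:div}
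As $N\to\infty$, we have $\log\Delta(N)\le(\log 3+o(1))\log N/\log\log N$.
\end{lemma}

\begin{proof}
For $n=\prod p^{e_p}\le N$ we have $\tau(n^2)=\prod(2e_p+1)$. Put
$P=\log N/(\log\log N)^3$. The primes $p\le P$ contribute at most
$P\log(2\log_2N+1)=o(\log N/\log\log N)$ to $\log\tau(n^2)$. For the other primes
use $2e_p+1\le 3^{e_p}$ and $\sum_{p>P}e_p\le\log N/\log P$. Finally,
$\log P=(1-o(1))\log\log N$. \qed
\end{proof}

\section{Sum-Free Covers of the Circle}

In this section and the next we fix an integer $j\ge2$, and put
\[
 s=S(j)\ge4,\qquad Q=3s+1,\qquad
 I=\Big\{\varphi\in\TT:\|\varphi\|\le\frac1{3Q}\Big\}.
\]
A Schur colouring can be moved to the circle at the price of two further colours.
As in the product construction of Abbott and Hanson~\cite{AH}, the further colours
serve to prevent carries.

\begin{lemma}\label{lem:cover}
There are sum-free sets $C_1,\dots,C_{j+2}\subseteq\TT$ whose union contains
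$\TT\setminus I$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_j$ be a partition of $\{1,\dots,s\}$ into sum-free sets. The arc
$M=(1/3,2/3]$ is sum-free in $\TT$. Hence so are $C_{j+1}=M$ and
$C_{j+2}=\{\varphi:Q\varphi\in M\}$.

Put $J=(-1/3,1/3]\subset\RR$. A point $\varphi$ outside $C_{j+1}\cup C_{j+2}$ has a
representative $u\in J$, and $Qu=m+w$ with unique $m\in\ZZ$ and $w\in J$. We have
$|m|\le(Q+1)/3<s+1$. For $i\le j$, let $C_i$ consist of those $\varphi$ for which
$|m|\in A_i$. A point not covered so far has $m=0$, so $|u|\le1/(3Q)$ and it lies
in $I$.

Suppose that $\varphi_1+\varphi_2=\varphi_3$ with all three points in $C_i$, where
$i\le j$. The number $u_1+u_2-u_3$ is an integer in $(-1,1)$, so it is zero. Then
$w_1+w_2-w_3$ is also an integer in $(-1,1)$, and therefore $m_1+m_2=m_3$. So one
of $|m_1|,|m_2|,|m_3|$ is the sum of the other two. This contradicts the choice of
$A_i$. \qed
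\end{proof}

\begin{example}
For $j=2$, the partition $\{1,4\},\{2,3\}$ gives $Q=13$. Four sum-free sets then
cover the circle except for an arc of length $2/39$.
\end{example}

We next bound the probability that a random dilation sends several given integers
into $I$.

\begin{definition}\label{def:span}
A sequence $B=(a_1,\dots,a_r)$ of positive integers is \emph{independent} if
$\sum h_ia_i=0$, with integers $|h_i|<Q$, implies that all $h_i$ vanish. Its
\emph{span}, $\spn(B)$, is the set of positive integers $a$ that satisfy
$ha=\sum h_ia_i$ for some integers $1\le h<Q$ and $|h_i|<Q$.
\end{definition}

Each $a_i$ belongs to $\spn(B)$. If $B$ is independent and $a$ is a positive
integer outside $\spn(B)$, then $(a_1,\dots,a_r,a)$ is independent. An element of
the span is determined by the coefficients $h,h_1,\dots,h_r$, so
\begin{equation}\label{eq:span}
 |\spn(a_1,\dots,a_r)|\le(2Q)^{r+1}.
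\end{equation}

\begin{lemma}\label{lem:fejer}
Let $(a_1,\dots,a_r)$ be independent and let $\theta$ be uniform in $\TT$. The
probability that $\theta a_i\in I$ for all $i$ is at most $(2s)^{-r}$.
\end{lemma}

\begin{proof}
Consider the Fej\'er kernel
\[
 K(\varphi)=\sum_{|h|<Q}\Big(1-\frac{|h|}{Q}\Big)e^{2\pi ih\varphi}
 =\frac1Q\Big(\frac{\sin\pi Q\varphi}{\sin\pi\varphi}\Big)^2\ge0 .
\]
On $[0,\pi/3]$ we have $\frac{3\sqrt3}{2\pi}x\le\sin x\le x$. For $\varphi\in I$
this gives
\[
 K(\varphi)\ge\frac{27}{4\pi^2}\,Q>\frac23\,Q>2s .
\]
Expand $\prod_iK(\theta a_i)$ as a trigonometric polynomial in $\theta$. By
independence, only the term with all $h_i=0$ has frequency zero. So this
nonnegative function has mean $1$. It is at least $(2s)^r$ on the event in
question, and Markov's inequality applies. \qed
\end{proof}

\section{Colouring Sparse Schur Systems}

\begin{theorem}\label{thm:sparse}
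Let $H$ be a Schur system with $N$ vertices, all of degree at most $D$, where
$D\ge1$. For all integers $j\ge2$ and $r\ge1$,
\[
 \chi(H)\le(j+2)\left(\left\lceil
 \frac{\log D+r^{-1}\log N}{\log S(j)}\right\rceil+4r\right).
\]
\end{theorem}

The sizes of the vertices play no role. For $N\ge2$, the choice $j=2$ and
$r=\lceil\sqrt{\log N}\,\rceil$ gives $\chi(H)=O(\log D+\sqrt{\log N})$.

The proof has four phases: dilate, split, solve, and validate. The first phase
colours most vertices by random dilations. The second shows that the remaining
vertices form small components. The third colours these components one at a time,
and the fourth checks the result. Throughout, put
\[
 t_0=\left\lceil\frac{\log D+r^{-1}\log N}{\log s}\right\rceil,
 \qquad t=t_0+2r .
\]

\subsection{Dilate}

Choose $\theta_1,\dots,\theta_t$ independently and uniformly in $\TT$. A vertex $a$
\emph{survives} if $\theta_\ell a\in I$ for every $\ell\le t$. If $a$ does not
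survive, then by Lemma~\ref{lem:cover} there is a pair $(\ell,i)$ with
$\theta_\ell a\in C_i$. We give $a$ one such pair as its colour. This uses at most
$(j+2)t$ colours, and each colour class is sum-free.

\subsection{Split}

Call a sequence $(a_1,\dots,a_q)$ of vertices a \emph{chain} if it is independent
and, for each $1\le i<q$, the vertex $a_{i+1}$ is a neighbour of some vertex in
$\spn(a_1,\dots,a_i)$. This notion does not depend on the $\theta_\ell$. A chain
survives if all its entries do.

\begin{lemma}\label{lem:chain}
With positive probability, no chain of length $r$ survives.
\end{lemma}

\begin{proof}
There are $N$ choices for $a_1$. Given $a_1,\dots,a_i$ with $i<r$, there are at
most $D(2Q)^{i+1}\le D(2Q)^r$ choices for $a_{i+1}$, by~\eqref{eq:span}. So there
are at most $ND^r(2Q)^{r^2}$ chains of length $r$. By Lemma~\ref{lem:fejer},
applied to each $\theta_\ell$, a given chain survives with probability at most
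$(2s)^{-rt}$. The expected number of surviving chains is therefore at most
\[
 \frac{ND^r}{(2s)^{rt_0}}\cdot\left(\frac{2Q}{4s^2}\right)^{r^2}.
\]
The first factor is at most $1$ by the choice of $t_0$. The second is less than
$1$, because $2Q=6s+2<4s^2$. \qed
\end{proof}

Fix $\theta_1,\dots,\theta_t$ as in Lemma~\ref{lem:chain}. Let $G$ be the graph on
the surviving vertices in which two vertices are joined if they are neighbours in
$H$.

\begin{lemma}\label{lem:comp}
Every connected component $W$ of $G$ has at most $(2Q)^r$ vertices.
\end{lemma}

\begin{proof}
A single vertex is a chain, and an initial segment of a chain is a chain. So there
is a longest chain $B$ with entries in $W$, and its length is at most $r-1$.

We claim that $W\subseteq\spn(B)$. The set $W\cap\spn(B)$ is nonempty, as it
contains the entries of $B$. If it were not all of $W$, connectedness would give an
edge from a vertex of $W\cap\spn(B)$ to a vertex $a\in W\setminus\spn(B)$.
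Appending $a$ to $B$ would then give a longer chain. This proves the claim, and
\eqref{eq:span} gives the bound. \qed
\end{proof}

\subsection{Solve}

Consider one component $W$, and choose $\eta_1,\dots,\eta_{2r}$ independently and
uniformly in $\TT$. The arc $I$ has length $2/(3Q)$. By Lemma~\ref{lem:comp}, the
expected number of $a\in W$ with $\eta_\ell a\in I$ for all $\ell$ is at most
\[
 (2Q)^r\Big(\frac{2}{3Q}\Big)^{2r}=\Big(\frac{8}{9Q}\Big)^r<1 .
\]
Fix a choice for which there is no such $a$. Give each $a\in W$ a colour
$(t+\ell,i)$ with $\eta_\ell a\in C_i$. The numbers $\eta_\ell$ depend on $W$, but
all components use the same $2r(j+2)$ new colours.

\subsection{Validate}

Suppose that a triple of $H$ is monochromatic. Its colour does not come from the
first phase, since those colour classes are sum-free. So all its entries survive.
Any two distinct entries are neighbours, and hence the triple lies in one component
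$W$. Inside $W$ every colour class is sum-free, which is a contradiction.

The colouring is thus proper. It uses at most $(j+2)(t+2r)=(j+2)(t_0+4r)$ colours,
and Theorem~\ref{thm:sparse} is proved. \qed

\section{Results}

\subsection{Degrees}

Let $H_N$ be the Schur system on the vertices $1^2,2^2,\dots,N^2$ that contains all
Schur triples among them. Its proper colourings correspond to the colourings of
$\{1,\dots,N\}$ without a monochromatic Pythagorean triple. So $\chi(H_N)\le k$
implies $\ptn(k)>N$.

\begin{lemma}\label{lem:deg}
Every vertex of $H_N$ has degree at most $4\Delta(N)$.
\end{lemma}

\begin{proof}
We count the Pythagorean triples containing a given $n\le N$, ignoring the order
of the legs. If $n^2+b^2=c^2$, then $(c-b)(c+b)=n^2$, and the divisor $c-b$
determines the triple. So $n$ is a leg of at most $\tau(n^2)$ triples. By Jacobi's
two-square theorem, $a^2+b^2=n^2$ has at most $4\tau(n^2)$ integer solutions, and
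hence at most $\tau(n^2)$ positive ones. Each of these at most $2\tau(n^2)$ triples
contributes two neighbours. \qed
\end{proof}

\subsection{From Schur Numbers to Pythagorean Triple Numbers}

For $j\ge2$ put $\rho(j)=\log S(j)/(j+2)$. By~\eqref{eq:schur} we have
$S(j)\ge2^j$, and so $\rho(j)\ge\frac12\log2$.

\begin{theorem}\label{thm:transfer}
As $k\to\infty$, uniformly for $2\le j\le k/(\log k)^2$,
\[
 \log\ptn(k)\;\ge\;(1-o(1))\,\rho(j)\,k\log_3k .
\]
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1/4$, and let $k$ be large in terms of $\varepsilon$ only. Put
\[
 L=(1-3\varepsilon)\rho(j)\,k\log_3k,\qquad
 N=\lfloor e^L\rfloor,\qquad
 r=\lceil\varepsilon^{-1}\log k\rceil .
\]
Since $\rho(j)$ is bounded below, we have $\log\log N\ge\log k$. With
$D=4\Delta(N)$, Lemma~\ref{lem:div} gives
\[
 \log D\le(1+\varepsilon)\log3\cdot\frac{L}{\log k}.
\]
Also $r^{-1}\log N\le\varepsilon L/\log k$. As $\log 3>1$, it follows that
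\[
 \frac{\log D+r^{-1}\log N}{\rho(j)}
 \le(1+2\varepsilon)(1-3\varepsilon)k\le(1-\varepsilon)k .
\]
By Lemma~\ref{lem:deg} and Theorem~\ref{thm:sparse},
\[
 \chi(H_N)\le(1-\varepsilon)k+(j+2)(4r+1).
\]
The last term is $O(k/(\varepsilon\log k))$, so it is at most $\varepsilon k$.
Hence $\chi(H_N)\le k$, and $\ptn(k)\ge N+1>e^L$. \qed
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{thm:main}.}
Let $\sigma=\sup_{j\ge2}\rho(j)$, which may be infinite. Applying
Theorem~\ref{thm:transfer} with each fixed $j$ gives
\begin{equation}\label{eq:liminf}
 \liminf_{k\to\infty}\frac{\log\ptn(k)}{k\log k}\;\ge\;\frac{\sigma}{\log3}.
\end{equation}
Schur's bound~\eqref{eq:schur} already shows that the right-hand side is at least
$1$. Ageron et al.~\cite{Ageron} proved the recurrence
$S(j+5)\ge380\,S(j)+148$. It gives $\sigma\ge\frac15\log380$, and so
$\sigma/\log3>1.081$. This proves the first assertion.

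For the second, we show that $\log\ptn(k)/\log S(k)\to\infty$. If $\sigma$ is
finite, then $\log S(k)\le\sigma(k+2)$, and by~\eqref{eq:liminf} the ratio is at
least $(1-o(1))\log_3k$. If $\sigma$ is infinite, then~\eqref{eq:liminf} says that
$\log\ptn(k)/(k\log k)\to\infty$, while $\log S(k)\le1+k\log k$
by~\eqref{eq:schur}. \qed

\subsection{Unit Fractions}

The method applies to other equations as well. Let $U(k)$ be the least $N$ such
that every $k$-colouring of $\{1,\dots,N\}$ has a monochromatic solution of
$1/a+1/b=1/c$. Brown and R\"odl~\cite{BR} proved that $U(k)$ is finite.

\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:transfer} hold with $U(k)$ in place of
$\ptn(k)$.
\end{corollary}

\begin{proof}
Take the Schur system with vertices $N!/n$, for $1\le n\le N$, and all Schur
triples among them. The equation $1/a+1/b=1/c$ is equivalent both to
$(a-c)(b-c)=c^2$ and to $(a-c)(a+b)=a^2$, with positive factors. So, up to the
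order of $a$ and $b$, a given $n$ occurs in at most $2\tau(n^2)$ solutions. All
degrees are again at most $4\Delta(N)$. The proofs above used nothing about $H_N$
except this bound and the number of vertices. \qed
\end{proof}

\section{Conclusions}

We showed that $\ptn(k)>k^{1.08k}$ for large $k$. A direct SAT encoding of the
$k$-colour problem on $\{1,\dots,N\}$ is therefore still satisfiable when $N$ is far
beyond $k!$. The reason is sparsity: a number up to $N$ lies in only
$N^{O(1/\log\log N)}$ Pythagorean triples, and by Theorem~\ref{thm:sparse} this
degree governs the number of colours. Any improvement of the growth rate of the
Schur numbers improves the exponent $1.08$, through~\eqref{eq:liminf}.

The bound is asymptotic and gives no useful estimate for $\ptn(3)$. We have also
obtained no upper bound, so Conjecture~\ref{con:finite} is left untouched. The
degree bound of Lemma~\ref{lem:deg} is large only for the rare numbers with very
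many divisors, while the remaining terms of Theorem~\ref{thm:sparse} can be made
$O(\sqrt{\log N})$. Can these numbers be handled separately, so as to give
$\ptn(k)\ge\exp(k^{1+c})$ for some $c>0$?

\end{document}
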